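\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\csy}{\mathrm{csy}}

\title{Coboundary Expansion and Homology of\\ Random Balanced Cayley Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a subset $A$ of a group $G$ of order $n$, let $Y_{A,k}$ be the $(k+1)$-partite complex whose top faces are the tuples with $x_1\cdots x_{k+1}\in A$. Meshulam conjectured that $O(\log n)$ random elements make $Y_{A,k}$ a coboundary expander. We show that this is false for every $k\ge2$, and we determine the correct order for $k=2$ and all abelian groups. If $G$ is abelian of $p$-rank $r$ and $A$ is a random subset of size $m\ge C(\log n+r^2)$, then
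\[
\Pr\big[\,h_1(Y_{A,2};\FF_p)<cm\,\big]\le \frac1n ,
\]
where $C,c>0$ are absolute constants. This follows from a deterministic Cheeger type inequality, which compares $h_1$ with the number of elements that must be deleted from $A$ to create cohomology. For arbitrary $G$ and $k$ we prove that $O_k(d^{k-1}\log n)$ random elements suffice on average to make $\tilde H_{k-1}(Y_{A,k};\ZZ)$ vanish, where $d$ is the minimal number of generators of $G$. The resulting universal bound $O_k(\log^k n)$ is best possible.
\end{abstract}

\section{Introduction}

The \emph{Cheeger constant} of a graph on a vertex set $V$ is the minimum of $e(X,V\setminus X)/|X|$ over the sets $X$ with $0<|X|\le |V|/2$. It is positive exactly when the graph is connected, and for regular graphs it is controlled on both sides by the spectral gap. Let $G$ be a finite group of order $n\ge2$. Through the spectral gap, Alon and Roichman \cite{AR} proved the following.

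\begin{theorem}[Alon--Roichman]\label{t:ar}
There are constants $C,c>0$ such that, for a random set $A\subset G$ of size $m\ge C\log n$, the Cayley graph of $G$ with respect to $A\cup A^{-1}$ asymptotically almost surely (a.a.s.) has Cheeger constant at least $cm$.
\end{theorem}

In higher dimensions the role of the Cheeger constant is played by the coboundary expansion of Linial and Meshulam \cite{LM} and Gromov \cite{Gr}. Let $p$ be a prime. For a cochain $f\in C^{k-1}(X;\FF_p)$ of a complex $X$, write $|f|$ for the size of its support and $|f|_{\csy}$ for the minimum of $|f+g|$ over all coboundaries $g$ of the augmented cochain complex. Then
\[
h_{k-1}(X;\FF_p)=\min\big\{|df|/|f|_{\csy}:\ |f|_{\csy}\neq0\big\}.
\]
This number is positive if and only if $\tilde H^{k-1}(X;\FF_p)=0$. For $k\ge 2$ a spectral gap gives no lower bound on it.

Let $Y_{G,k}$ be the join of $k+1$ copies of the discrete set $G$, so that its $k$-faces are the tuples $x\in G^{k+1}$. For $A\subset G$, the \emph{balanced Cayley complex} $Y_{A,k}$ consists of the $(k-1)$-skeleton of $Y_{G,k}$ and the faces in
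\[
T_A=\{x\in G^{k+1}:\ x_1\cdots x_{k+1}\in A\}.
\]
Following work on sum complexes \cite{LMR,BM}, Meshulam \cite{M} showed that $O_k(\log n)$ random elements give the real $(k-1)$-Laplacian of $Y_{A,k}$ a nearly optimal spectral gap. He then asked for the analogue of Theorem \ref{t:ar} itself. Let $D(G)\le n$ be the sum of the degrees of the irreducible complex representations of $G$.

\begin{conjecture}[{\cite[Conjecture 8.1]{M}}]\label{c:m}
For each $k$ there are $C(k)$ and $\epsilon(k)>0$ such that, in every group, a random set $A$ of size $C(k)\log D(G)$ a.a.s. satisfies $h_{k-1}(Y_{A,k};\FF_2)\ge\epsilon(k)$.
\end{conjecture}

Sparse coboundary expanders have been obtained from random Latin squares and Steiner systems \cite{LuM,LLR}, and examples of bounded vertex degree in all dimensions appear in \cite{OA}. The probabilistic proofs use a union bound over the large cochains. No such bound is available for $Y_{A,k}$, which depends on only $m\log_2 n$ random bits and has $p^{(k+1)n^k}$ cochains.

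Conjecture \ref{c:m} fails for every $k\ge2$, because of polynomials of degree $k$ on $\FF_2^r$ (Remark \ref{r:lower}). Our main concern is what holds in its place. Suppose first that $G$ is abelian, with $p$-rank $r=\dim G/pG$, and let $|A|=m$. Put $\nu(A)=\max_{\chi\ne1}|\sum_{a\in A}\chi(a)|$, where $\chi$ runs over the complex characters. A function $G\to\FF_p$ is \emph{affine} if it is a homomorphism plus a constant. Let $\theta=10^{-3}$. We call $A$ \emph{robust} if, for every $B\subset A$ with $|B|\ge 3m/4$, each nonzero $B\times B$ matrix of the form
\begin{equation}\label{e:rob}
N(a,b)=\ell_a(b)+\ell'_b(a),\qquad \ell_a,\ell'_b\ \text{affine},
\end{equation}
has a row or a column with more than $\theta m$ nonzero entries. Robustness is automatic when $r\le 8$ and $\nu(A)\le m/10$, and it holds for random sets of size $C\log n$ (Proposition \ref{p:robust}). Finally, for any $G$ and $k$ let
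\[
\kappa(A)=\min\big\{|A\setminus B|:\ B\subset A,\ \tilde H^{k-1}(Y_{B,k};\FF_p)\ne0\big\}.
\]
Our first result reduces two-dimensional expansion to the vanishing of cohomology.

\begin{theorem}\label{t:cheeger}
There are absolute constants $\lambda,c>0$ such that every robust subset $A$ of a finite abelian group with $\nu(A)\le\lambda|A|$ satisfies
\[
c\,\kappa(A)\le h_1(Y_{A,2};\FF_p)\le 14\,\kappa(A).
\]
\end{theorem}

The main result is the following two-dimensional form of Theorem \ref{t:ar}.

\begin{theorem}\label{t:main}
There are absolute constants $C,c>0$ with the following property. If $G$ is abelian of order $n$ and $p$-rank $r$, and $A\subset G$ is a random set of size $m\ge C(\log n+r^2)$, then
\[
\Pr\big[\,h_1(Y_{A,2};\FF_p)<cm\,\big]\le\frac1n .
\]
\end{theorem}

The order $\log n+r^2$ is optimal for every abelian group, and the same statement holds for sum complexes (Remarks \ref{r:lower} and \ref{r:sum}). Thus for $k=2$, Conjecture \ref{c:m} holds along a family of abelian groups precisely when their $2$-rank is $O(\sqrt{\log n})$. For $\FF_2^r$ we locate the transition exactly.

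\begin{corollary}\label{c:cube}
Let $A$ be a random $m$-subset of $\FF_2^r$ and let $N=1+\binom{r+1}2$. If $m<N$ then $h_1(Y_{A,2};\FF_2)=0$. If $m-N\to\infty$ then a.a.s. $h_1(Y_{A,2};\FF_2)\ge c$, for an absolute constant $c>0$.
\end{corollary}

For general groups and dimensions we do not prove expansion, but we do obtain the vanishing of homology over all coefficients at once. Let $d(G)\le\log_2n$ be the minimal number of generators of $G$.

\begin{theorem}\label{t:hom}
For each $k\ge1$ there is a constant $C_k$ such that for every finite group $G$ and integer $t\ge1$, a random set $A\subset G$ of size $m\ge C_k\,t\,d(G)^{k-1}\log n$ satisfies
\[
\Pr\big[\,\tilde H_{k-1}(Y_{A,k};\ZZ)\ne0\,\big]\le 2^{-t}.
\]
\end{theorem}

So on average $O_k(\log n)$ elements suffice for boundedly generated groups, simple groups among them, and $O_k(\log^kn)$ suffice for all groups. The latter order is attained by $\FF_2^r$.

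\begin{remark}
The proof of Theorem \ref{t:cheeger} corrects an approximate cocycle to an exact one, using tori of 24 triangles that exist in $Y_{A,2}$ because $G$ is commutative. The use of locally minimal cochains goes back to \cite{KKL,EK}, and Proposition \ref{p:affine} is modelled on the analysis of codes on square complexes in \cite{DELLM,PK}. The proof that random sets are robust is an adaptation of an argument of Kalachev and Panteleev \cite{KP}; see also \cite{DHLV}. Theorem \ref{t:hom} depends on the classification of finite simple groups through a theorem of Aschbacher and Guralnick \cite{AG}.
\end{remark}

In Section \ref{s:pre} we express cohomology and expansion in terms of functions on $G^{k+1}$. Section \ref{s:cor} contains three local correction results, which are combined in Section \ref{s:det} to prove Theorem \ref{t:cheeger}. Theorem \ref{t:main} and Corollary \ref{c:cube} are proved in Section \ref{s:rand}, and Theorem \ref{t:hom} in Section \ref{s:hom}. Section \ref{s:con} discusses what is left open.

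\section{Coboundaries on $Y_{G,k}$}\label{s:pre}

For an $\FF_p$-valued function $e$ on a finite set, $\|e\|$ denotes the fraction of points where $e\ne0$. For $\phi:G^{k+1}\to\FF_p$ put $\|\phi\|_A=\|\phi|_{T_A}\|$, and write $T_a$ for $T_{\{a\}}$.

Let $\cb_k$ be the space of sums $\phi=f_1+\dots+f_{k+1}$ on $G^{k+1}$ in which $f_i$ does not depend on $x_i$. These are the $k$-coboundaries of $Y_{G,k}$. Since $\tilde H^{k-1}(Y_{G,k};\FF_p)=0$, the map $d$ identifies $(k-1)$-cochains modulo coboundaries with $\cb_k$. Hence
\[
\tilde H^{k-1}(Y_{A,k};\FF_p)\cong W_A:=\{\phi\in\cb_k:\ \phi|_{T_A}=0\}.
\]
The group $H=G^k$ acts by $x\mapsto(x_1h_1^{-1},h_1x_2h_2^{-1},\dots,h_kx_{k+1})$. This action is simply transitive on each $T_a$, and it preserves $\cb_k$ and $W_A$.

For $x,x'\in G^{k+1}$ and $I\subset\{1,\dots,k+1\}$, let $x^I$ agree with $x'$ on $I$ and with $x$ elsewhere. Every $\phi\in\cb_k$ satisfies
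\begin{equation}\label{e:cube}
\sum_I(-1)^{|I|}\phi(x^I)=0 .
\end{equation}
Put $q=2^{k+1}-1$ and $\eta(A)=\min\{\|\phi\|_A/\|\phi\|_G:\ 0\ne\phi\in\cb_k\}$.

\begin{proposition}\label{p:basic}
Let $|A|=m\ge1$.
\begin{enumerate}
\item[(i)] Every $\phi\in\cb_k$ satisfies $\|\phi\|_A\le q\|\phi\|_G$. If $\phi\ne0$, then $\phi|_{T_a}\ne0$ for at least $n/q$ elements $a\in G$. This holds over any field.
\item[(ii)] $m\eta(A)/q\le h_{k-1}(Y_{A,k};\FF_p)\le m\eta(A)\le 2q\,\kappa(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $x\in T_a$ and $x'\in G^{k+1}$ are uniform and independent, then $x^I$ is uniform in $G^{k+1}$ for $I\ne\emptyset$. So \eqref{e:cube} gives $\|\phi\|_{\{a\}}\le q\|\phi\|_G$. Both assertions follow by averaging over $a$.

(ii) Let $df=\phi$ on $Y_{G,k}$. A $(k-1)$-face lies in $n$ top faces, so $|f|_{\csy}\ge n^k\|\phi\|_G$. For fixed $x'$, \eqref{e:cube} writes $\phi$ as a sum of $q$ functions, each missing a variable. For random $x'$ each of them has expected density $\|\phi\|_G$, so $|f|_{\csy}\le qn^k\|\phi\|_G$. On $Y_{A,k}$ we have $|df|=mn^k\|\phi\|_A$, which gives the first two inequalities.

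For the last one, take $B\subset A$ with $W_B\ne0$ and $|A\setminus B|=\kappa(A)$. The union of the supports of the elements of $W_B$ is $H$-invariant, so by (i) it has density at least $1/q$. A uniformly random $\phi\in W_B$ therefore has $\EE\|\phi\|_G\ge1/(2q)$, while always $\|\phi\|_A\le\kappa(A)/m$.
\end{proof}

\begin{remark}\label{r:lower}
Let $G$ be abelian, written additively. If $u$ is a polynomial of degree at most $k$ on $G/pG=\FF_p^r$, then $u(x_1+\dots+x_{k+1})\in\cb_k$, since each monomial misses some $x_i$. When $m<\sum_{i\le k}\binom ri$, some nonzero multilinear $u$ vanishes on $A$, and so $W_A\neq0$. For $G=\FF_2^r$ and $k\ge2$ this refutes Conjecture \ref{c:m}. Altman \cite{Al} found a similar obstruction for Szemer\'edi's theorem with random differences.

The term $\log n$ in Theorem \ref{t:main} is needed as well. Fix $a_0\in A$ and test $\eta(A)$ on the functions $1_{\{0\}}(x_1)\big(1_X(x_2)-1_X(a_0-x_3)\big)$, $X\subset G$. If $\eta(A)\ge c$, it follows that the Cayley graph generated by $\pm(A-a_0)$ has Cheeger constant $\Omega(m)$. For abelian groups this forces $m=\Omega(\log n)$ \cite{AR}.
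\end{remark}

\begin{remark}\label{r:sum}
The sum complex $X_{A,2}$ has the complete graph on $G$ as its $1$-skeleton, and the $3$-sets with sum in $A$ as its triangles. A $1$-cochain $f$ gives an element $\phi=f(x_1,x_2)+f(x_2,x_3)+f(x_3,x_1)$ of $\cb_2$, and $|df|=mn^2\|\phi\|_A/6$. Each $\phi(\cdot,\cdot,x_3)$ differs from $f$ by a coboundary, so $|f|_{\csy}\le n^2\|\phi\|_G/2$. Thus $h_1(X_{A,2};\FF_p)\ge m\eta(A)/3\ge h_1(Y_{A,2};\FF_p)/3$.
\end{remark}

\section{Local Correction}\label{s:cor}

In this section and the next, $k=2$, $G$ is abelian, and $A$ is a robust set of size $m\ge1/\lambda$ with $\nu(A)\le\lambda m$. Here $\lambda\le1/10$ is a sufficiently small absolute constant. Within this section, implied constants are absolute and do not depend on $\lambda$. The norm $\|\cdot\|_2$ is taken with respect to the uniform probability measure.

We use three elementary facts.
\begin{itemize}
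\item[(E1)] If $B\subset A$ and $|B|\ge(1-\tau)m$, where $\lambda\le\tau\le1/4$, then $\nu(B)\le3\tau|B|$. So $B$ generates $G$, and averaging over translations by $B$ or $-B$ has norm $O(\tau)$ on functions of mean zero.
\item[(E2)] Let $u\in G$ be random with $|\EE\chi(u)|\le1/2$ for all $\chi\ne1$, and let $y,y'\in G$ be uniform, all independent. Then any function $g$ on $G$ has $\Pr[g(y)\ne g(y')]\le2\Pr[g(y)\ne g(y+u)]$. This follows by applying the spectral bound to each level set of $g$.
\item[(E3)] A nonzero affine function vanishes on at most $(1+\lambda)m/2$ points of $A$, by Fourier expansion. It is therefore nonzero on at least $m/5$ points of any $B\subset A$ with $|B|\ge3m/4$.
\end{itemize}

\subsection{Hexagons}

Let $B\subset A$. A vertex link of $Y_{B,2}$ is a bipartite graph with edge set $G\times B$, the edge $(y,a)$ joining $y$ to $y+a$. For $e:G\times B\to\FF_p$, the sum of $e$ around a hexagon is
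\[
\delta e(y;a,b,c)=e(y+a,b)-e(y+b,a)+e(y+b,c)-e(y+c,b)+e(y+c,a)-e(y+a,c).
\]
Call $e$ \emph{closed} if $\delta e=0$.

\begin{proposition}\label{p:hex}
If $|B|\ge(1-\lambda)m$, then for every $e:G\times B\to\FF_p$ there is a closed $e_0$ with $\|e-e_0\|=O(\|\delta e\|)$.
\end{proposition}

\begin{proof}
Let $\gamma=\|\delta e\|$, let $\tau\le\theta$ be a small absolute constant, and let $\lambda\le\tau$. We may assume $\gamma\le\tau^3$, as otherwise $e_0=0$ will do. Choose $c$ with $\|\delta e(\cdot\,;\cdot,\cdot,c)\|\le\gamma$. The hypotheses on $A$ are invariant under translation, so we may assume $c=0$. Subtracting the closed function $(y,a)\mapsto e(y,0)$, we may also assume $e(\cdot,0)=0$. Then $\delta e(y;a,b,0)$ equals
\[
\omega_e(y;a,b):=e(y,a)+e(y+a,b)-e(y,b)-e(y+b,a).
\]

Put $B_0=B\setminus\{0\}$. A \emph{square} over $B'\subset B_0$ is a pair $(y,\{a,b\})$ with $a\ne b$ in $B'$. Choose $B'\subset B_0$, a function $f$ on $G\times B'$ and an alternating matrix $\beta$ on $B'$ that minimize
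\begin{equation}\label{e:min1}
\#\{\text{squares with }\omega_f(y;a,b)\ne\beta(a,b)\}+\tau\big(m|f-e|+n|\beta|+mn|B_0\setminus B'|\big).
\end{equation}
Comparison with $(B_0,e,0)$ gives
\begin{equation}\label{e:cost1}
|f-e|\le\gamma mn/\tau,\qquad|\beta|\le\gamma m^2/\tau,\qquad|B_0\setminus B'|\le\gamma m/\tau .
\end{equation}

\emph{Step 1: $\omega_f=\beta$.} Let $S$ be the set of formal symbols $\pm a$, $a\in B'$. Extend $f$ by $f(y,-a)=-f(y-a,a)$, extend $\beta$ to be odd in each argument, and let $w=\omega_f-\beta$ on $G\times S^2$. Up to sign, $w(y;s,t)$ is the defect of the square spanned by $s,t$ at the corner $y$. The six faces of a cube give
\begin{equation}\label{e:bianchi}
w(y;s,t)+w(y;t,u)+w(y;u,s)=w(y+u;s,t)+w(y+s;t,u)+w(y+t;u,s).
\end{equation}
Let $I$ be the indicator of $w\ne0$, and let $\epsilon$ be its mean. Let $\rho_V(y)$, $\rho_E(y,s)$, $\rho_1(s)$ and $\rho_2(s,t)$ be the averages of $I(y;s,t)$ over the variables not displayed. Deleting an element of $B'$ does not lower \eqref{e:min1}, so $\rho_1=O(\tau)$ pointwise. Hence $\epsilon\le\|\rho_1\|_2=O(\sqrt{\tau\epsilon})$.

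Consider three further modifications, in which $u\in S$ and $y'\in G$ are random:
\begin{itemize}
\item[(a)] for a fixed $y$, subtract $w(y;s,u)$ from $f(y,s)$ for all $s$;
\item[(b)] do the same for one fixed pair $(y,s)$;
\item[(c)] for fixed $s,t$, add $w(y';s,t)$ to $\beta(s,t)$, keeping $\beta$ alternating.
\end{itemize}
None of them lowers \eqref{e:min1}. Relative to the number of squares involved, the expected increase of the second term of \eqref{e:min1} is at most $O(\tau)$ times $\rho_V(y)$, $\rho_E(y,s)$ and $\rho_2(s,t)$ respectively. Each changed value of $f$ lies in $O(1)$ squares having two corners at $y$, and since $m\ge1/\tau$ these contribute an error of the same order. This yields the first inequality in each of the next three lines. The others follow from \eqref{e:bianchi} and (E2).
\begin{align*}
\rho_V(y)&\le2\Pr_{s,t,u}[w(y;s,t)+w(y;t,u)+w(y;u,s)\ne0]\le6\,\EE_u\rho_V(y+u),\\
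\rho_E(y,s)&\le2\Pr_{t,u}[w(y;s,t)\ne w(y;s,u)]\le2\rho_V(y)+2\rho_V(y+s)+4\,\EE_u\rho_E(y+u,s),\\
\rho_2(s,t)&\le2\Pr_{y,y'}[w(y;s,t)\ne w(y';s,t)]\le8\rho_1(s)+8\rho_1(t).
\end{align*}
Also by \eqref{e:bianchi},
\[
I(y;s,t)\le\EE_uI(y+u;s,t)+\rho_E(y,s)+\rho_E(y+t,s)+\rho_E(y,t)+\rho_E(y+s,t).
\]
By (E1), averaging over $u$ differs from averaging over all of $G$ by an operator of norm $O(\tau)$. Taking norms, we find successively that $\|\rho_V\|_2$, $\|\rho_E\|_2$, $\|\rho_2\|_2$ and $\|I\|_2$ are all $O(\|\rho_1\|_2)$, with constants independent of $\tau$. Thus $\sqrt\epsilon=O(\sqrt{\tau\epsilon})$. Fixing $\tau$ small enough, we get $\epsilon=0$.

\emph{Step 2: removing $\beta$.} For $a\in B'$ define a permutation $U_a$ of $G\times\FF_p$ by $U_a(y,v)=(y+a,v+f(y,a))$. By Step 1, $U_bU_a$ and $U_aU_b$ differ by the central shift $v\mapsto v+\beta(a,b)$. If $z\in\ZZ^{B'}$ satisfies $\sum z_aa=0$, then $\prod U_a^{z_a}$ translates each fibre $\{y\}\times\FF_p$. Any two such products commute, so $z^T\beta z'=0$ for any two such relations $z,z'$.

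As $B'$ generates $G$, the vectors in $\FF_p^{B'}$ orthogonal to all relations are the restrictions of homomorphisms $G\to\FF_p$. Hence $\beta$ has the form \eqref{e:rob}. Remove from $B'$ the indices of the rows with more than $\theta m$ nonzero entries; there are at most $\gamma m/(\tau\theta)$ of them. By robustness $\beta$ vanishes on the remaining set $B''$, so the $U_a$ with $a\in B''$ commute.

Put $U_0=\mathrm{id}$. For each $a\in B_0\setminus B''$, redefine $U_a$ as a word in the $U_b^{\pm1}$, $b\in B''$, that covers the translation by $a$. The commuting family $(U_a)_{a\in B}$ corresponds to a function $e_0$ with $\omega_{e_0}=0$. It is closed, because $\delta e_0(y;a,b,c)$ is the cyclic sum of $\omega_{e_0}(y;a,b)$. By \eqref{e:cost1}, $\|e-e_0\|=O(\gamma)$.
\end{proof}

\subsection{Tori}

For $x\in T_B$ put $b_4=x_1+x_2+x_3\in B$ and $x_4=-b_4$. Given $b_1,b_2,b_3\in B$ and $\sigma\in S_4$, define $x^\sigma\in T_B$ by
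\[
x^\sigma_i=x_i+b_i-b_{\sigma(i)}\qquad(1\le i\le4).
\]
For generic $b_i$ these 24 triangles form a torus. Below, $b_1,b_2,b_3$ are independent and uniform in $B$.

Let $\pi$ be a partition of $\{1,2,3,4\}$ and let $S_\pi$ be the group of permutations that preserve each block. A \emph{$\pi$-flat} is a subset of $T_B$ obtained by fixing $\sum_{i\in J}x_i$ for every block $J$. For $\sigma\in S_\pi$, the triangles $x$ and $x^\sigma$ lie in the same $\pi$-flat. For $e:T_B\to\FF_p$ put
\[
\delta_\pi e(x;b_1,b_2,b_3)=\sum_{\sigma\in S_\pi}\operatorname{sgn}(\sigma)\,e(x^\sigma).
\]
Let $\pi_i$ consist of $\{i\}$ and its complement, and let $Z_i=\ker\delta_{\pi_i}$ for $i=1,2,3$. A $\pi_1$-flat is a vertex link. In the coordinates $(y,a)=(-x_2,b_4)$, the operator $\delta_{\pi_1}$ is the hexagon sum $\delta$. The same holds for $\pi_2$ and $\pi_3$ by symmetry.

A function of $x_i$ and one other coordinate $x_j$, $j\le4$, lies in $Z_i$, since the terms cancel in pairs. In particular $\cb_2|_{T_B}\subset Z_1+Z_2+Z_3$. Summing over the cosets of $S_{\pi_i}$ shows that
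\begin{equation}\label{e:torus}
\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,e(x^\sigma)=0\qquad\text{for all }e\in Z_1+Z_2+Z_3 .
\end{equation}

On complex functions on $T_B$, let $P_\pi$ denote averaging over $\pi$-flats and let $M_\sigma g(x)=\EE\,g(x^\sigma)$. Write $\pi\vee\sigma$ for the join of $\pi$ with the partition of $\sigma$ into cycles.

\begin{claim}\label{cl:mix}
If $|B|\ge(1-\lambda)m$, then $P_\pi M_\sigma-P_{\pi\vee\sigma}$ has operator norm $O(\lambda)$.
\end{claim}

\begin{proof}
All these operators commute with $H$, so it suffices to treat one isotypic component. It consists of the functions $\chi_1(x_1)\chi_2(x_2)\chi_3(x_3)u(b_4)$, with the characters $\chi_i$ fixed and $u\in L^2(B)$. Put $\varphi_i=\overline{\chi_i}|_B$ for $i\le3$, and $\varphi_4=u$. By (E1), $|\langle\varphi_i,\varphi_j\rangle|=O(\lambda)$ whenever $i,j\le3$ and $\chi_i\ne\chi_j$.

A nonzero function in the component is constant on $\pi$-flats exactly when the $\varphi_i$ within each block are proportional. So $P_\pi$ is zero if some block contains two distinct characters. Otherwise it is the identity if $\{4\}$ is a block, and the projection onto $\varphi_i$ if $4$ shares a block with $i$. It follows that $P_\pi P_{\pi'}=P_{\pi\vee\pi'}$, unless the two factors project onto distinct $\varphi_i,\varphi_j$. In that case the left side has norm $O(\lambda)$ and the right side is zero.

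Let $u'\in L^2(B)$, and put $\varphi'_4=u'$ and $\varphi_i'=\varphi_i$ for $i\le3$. By independence of the $b_i$,
\[
\langle M_\sigma u,u'\rangle=\prod_{i=1}^4\langle\varphi_i,\varphi'_{\sigma(i)}\rangle .
\]
Let $\pi'$ be the cycle partition of $\sigma$. If the characters agree along each cycle, this formula says that $M_\sigma=P_{\pi'}$. If they do not, then $P_{\pi'}=0$ and one factor pairs two distinct characters, so $\|M_\sigma\|=O(\lambda)$.
\end{proof}

\begin{proposition}\label{p:torus}
Let $\phi\in\cb_2$ and $\gamma=\|\phi\|_A\le\lambda^2$. Then there are $B\subset A$ and $\alpha_i\in Z_i$ such that $\phi=\alpha_1+\alpha_2+\alpha_3$ on $T_B$, and $|A\setminus B|/m$ and all $\|\alpha_i\|$ are $O(\gamma/\lambda)$.
\end{proposition}

\begin{proof}
Choose $B$ and $\alpha_i\in Z_i$ to minimize
\[
|e|+\lambda\big(|\alpha_1|+|\alpha_2|+|\alpha_3|+n^2|A\setminus B|\big),\qquad\text{where } e=\phi|_{T_B}-\alpha_1-\alpha_2-\alpha_3 .
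\]
The minimum is at most $\gamma mn^2$. This gives the stated bounds, and also $|B|\ge(1-\lambda)m$. It remains to show that the indicator $I$ of $e\ne0$ vanishes. Deleting an element of $B$ does not lower the expression, so $P_{\pi_4}I\le\lambda$ pointwise. Hence
\begin{equation}\label{e:top}
\EE I\le\|P_{\pi_4}I\|_2\le\sqrt\lambda\,\|I\|_2 .
\end{equation}

Let $\pi\ne\pi_4$ have at least two blocks, and let $F$ be a $\pi$-flat. We claim that
\begin{equation}\label{e:local}
\|e|_F\|=O(\gamma_F),\qquad\text{where }\gamma_F=\Pr[\delta_\pi e\ne0\mid x\in F].
\end{equation}
This is trivial for the partition into singletons. In the other cases we find a function $\zeta$ on $F$ with $\|e|_F-\zeta\|=O(\gamma_F)$, whose extension by zero is a sum of elements of the $Z_i$ with supports of total size $O(|\zeta|)$. Minimality then gives
\[
\|e|_F\|\le\|e|_F-\zeta\|+O(\lambda)\big(\|e|_F\|+\|e|_F-\zeta\|\big),
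\]
and \eqref{e:local} follows. There are three cases.

\emph{The only nontrivial block is a pair $\{i,j\}$.} If $j=4$, then $x^{(ij)}$ is a uniform point of $F$ independent of $x$. If $i,j\le3$, then $F\cong G$ and $x^{(ij)}$ is the translate of $x$ by $b_i-b_j$, so (E2) applies. In both cases a constant $\zeta$ works, and its extension by zero is a function of the two other coordinates.

\emph{The blocks are $\{i,j\}$ and $\{l,4\}$.} In the coordinates $(y,a)=(x_i,b_4)$ we have $F=G\times B$ and
\[
\delta_\pi e=e(y,a)-e(y,a')-e(y+u,a)+e(y+u,a'),
\]
where $u=b_i-b_j$ and $a'=b_l$. Fix the best $a'$ and apply (E2) to each $e(\cdot,a)-e(\cdot,a')$. This gives $\zeta=g(y)+g'(a)$. Move a constant from $g'$ to $g$ so that $g$ is the sparsest of the functions $\zeta(\cdot,a)$. Then $\|g\|\le\|\zeta\|$ and $\|g'\|\le2\|\zeta\|$. Extended by zero, $g$ is a function of $(x_i,x_j)$ and $g'$ is a function of $(x_l,x_4)$.

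\emph{The partition is $\pi_i$ with $i\le3$.} Here Proposition \ref{p:hex} provides $\zeta\in Z_i$.

By \eqref{e:torus}, if $\delta_\pi e\ne0$ then $e(x^\sigma)\ne0$ for some $\sigma\notin S_\pi$. So \eqref{e:local} gives the pointwise bound $P_\pi I=O\big(\sum_{\sigma\notin S_\pi}P_\pi M_\sigma I\big)$. By Claim \ref{cl:mix},
\[
\|P_\pi I\|_2=O\Big(\lambda\|I\|_2+\sum_{\pi'\text{ strictly coarser than }\pi}\|P_{\pi'}I\|_2\Big).
\]
Starting from \eqref{e:top} and passing to finer partitions, we reach $\|I\|_2=O(\sqrt\lambda)\|I\|_2$. Hence $I=0$.
\end{proof}

\subsection{Locally Affine Functions}

\begin{proposition}\label{p:affine}
Let $F:G\to\FF_p$ and let $(\ell_x)_{x\in G}$ be affine functions. Suppose that $F(x+a)\ne\ell_x(a)$ for a fraction $\gamma\le\lambda^2$ of the pairs $(x,a)\in G\times A$. Then we can delete a fraction $O(\gamma/\lambda)$ of $A$, and change a fraction $O(\gamma/\lambda)$ of the values of $F$ and of the functions $\ell_x$, so that equality holds for all remaining pairs.
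\end{proposition}

\begin{proof}
Choose $B\subset A$, $F'$ and affine functions $\ell'_x$ to minimize $|e|+\lambda\big(m|F'-F|+n|A\setminus B|\big)$, where $e(x,a)=F'(x+a)-\ell'_x(a)$ on $G\times B$. The minimum is at most $\gamma mn$. It suffices to prove $e=0$, since (E3) then bounds the number of $x$ with $\ell_x'\ne\ell_x$.

Let $I$ be the indicator of $e\ne0$, let $\epsilon$ be its mean, and put
\[
\rho(x)=\EE_bI(x,b),\qquad Q(x,a)=\EE_bI(x+b,a),\qquad R(x,a)=\rho(x+a)+Q(x,a).
\]
Let $\bar R(x)=\EE_aR(x,a)=2\,\EE_aQ(x,a)$. By minimality each $I(\cdot,a)$ has mean at most $\lambda$. So (E1) gives $\|Q\|_2=O(\sqrt{\lambda\epsilon})$, and the same bound holds for $\bar R$.

For each $x$, the antisymmetric matrix
\[
N_x(a,b)=e(x+a,b)-e(x+b,a)=\ell'_{x+b}(a)-\ell'_{x+a}(b)
\]
has the form \eqref{e:rob}, and its row $a$ has density at most $R(x,a)$. Let $B_x=\{a\in B:R(x,a)\le\theta\}$. If $\bar R(x)\le\theta/8$, then $|B_x|\ge3m/4$, and $N_x$ vanishes on $B_x\times B_x$ by robustness. Therefore, for all $x,a,b$,
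\begin{equation}\label{e:N}
N_x(a,b)\ne0\quad\Longrightarrow\quad R(x,a)+R(x,b)+8\bar R(x)\ge\theta .
\end{equation}

Suppose again that $\bar R(x)\le\theta/8$. For $a\in B_x$, the function $b\mapsto\ell'_{x+b}(a)$ agrees on $B_x$ with an affine function. The same then holds for every $a\in B$. Indeed, by (E3), evaluation of affine functions at $a$ is a linear combination of evaluations at points of $B_x$. By minimality $\ell'_{x+a}$ is a best affine approximation to $b\mapsto F'(x+a+b)$, so
\[
\rho(x+a)\le Q(x,a)+8\bar R(x)/\theta .
\]
This inequality is trivial when $\bar R(x)>\theta/8$. It follows that $\|R\|_2=O(\sqrt{\lambda\epsilon})$.

Finally, changing one value $F'(y)$ does not lower the minimized expression. So no nonzero value is taken by $e(y-a,a)$ for more than two thirds of the $a\in B$. Take $x,a,b$ uniformly at random and condition on $(x+a,b)$. If $e(x+a,b)\ne0$, we conclude that $N_x(a,b)\ne0$ with probability at least $1/3$. By \eqref{e:N} and the Cauchy--Schwarz inequality, $\epsilon/3=O(\sqrt\epsilon\,\|R\|_2)=O(\sqrt\lambda\,\epsilon)$. Hence $\epsilon=0$.
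\end{proof}

\section{The Expansion of $Y_{A,2}$}\label{s:det}

In this section we prove Theorem \ref{t:cheeger}. The constant $\lambda$ is now fixed and is absorbed in the $O$-notation. For $s\in G$ let
\[
D_1^s\phi(x)=\phi(x_1,x_2+s,x_3-s)-\phi(x),
\]
and define $D_2^s,D_3^s$ by cyclic symmetry. These operators commute, preserve $\cb_2$, and act on functions on each $T_B$, at most doubling the density of the support.

\begin{claim}\label{cl:der}
Let $|B|\ge(1-\lambda)m$ and $\alpha\in Z_i$. For every $s$, the function $D_i^s\alpha$ is the restriction to $T_B$ of some $\psi\in\cb_2$ with $\|\psi\|_G=O(\|\alpha\|)$.
\end{claim}

\begin{proof}
Take $i=1$ and work in one link, with coordinates $(y,c)\in G\times B$. Call a function \emph{exact} if it has the form $g(y)+g'(y+c)$. For $a,b\in B$, the equation $\delta\alpha=0$ reads
\[
\alpha(y+a,c)-\alpha(y+b,c)=\big[\alpha(y+a,b)-\alpha(y+b,a)\big]+\big[\alpha(y+c,a)-\alpha(y+c,b)\big].
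\]
So $D_1^s\alpha$ is exact for $s\in B-B$. The elements $s$ with this property form a subgroup, which is $G$ since $\nu(B)<|B|$.

If $g(y)+g'(y+c)$ has density $\rho$, then $\Pr[g(y)\ne g(y+a-b)]\le2\rho$. By (E2), after moving a constant from $g$ to $g'$ we have $\|g\|\le4\rho$, and then $\|g'\|\le5\rho$. As the link varies, the functions $g$ and $g'$ form a function of $(x_1,x_2)$ and a function of $(x_1,x_3)$. Let $\psi$ be their sum.
\end{proof}

\begin{claim}\label{cl:peel}
There is an absolute constant $c_0>0$ with the following property. If $\psi\in\cb_2$ satisfies $\|\psi\|_A\le\gamma<c_0\kappa(A)/m$, and for some $i$ we have $\|D_i^s\psi\|_G\le\gamma$ for all $s$, then $\|\psi\|_G=O(\gamma)$.
\end{claim}

\begin{proof}
Take $i=1$. Averaging over $s$ gives a function $\Psi$ with $\|\psi-\Psi(x_1,x_2+x_3)\|_G\le\gamma$. Substitute $\Psi$ for $\psi$ in \eqref{e:cube}, and fix the best value of $x_1'$. Put $F=\Psi(x_1',\cdot)$ and $g_x=\Psi(x,\cdot)-F$. Then
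\[
g_x(w+s+t)-g_x(w+s)-g_x(w+t)+g_x(w)=0
\]
for all but a fraction $8\gamma$ of the quadruples $(x,w,s,t)$.

By the theorem of Blum, Luby and Rubinfeld \cite{BLR}, a map between finite abelian groups that is additive on all but a fraction $\epsilon$ of the pairs differs from a homomorphism on a fraction $O(\epsilon)$ of the points. Fix the best $w$ and apply this to each map $s\mapsto g_x(w+s)-g_x(w)$. We obtain affine functions $\tilde g_x$ such that
\[
\psi_0=F(x_2+x_3)+\tilde g_{x_1}(x_2+x_3)
\]
satisfies $\|\psi-\psi_0\|_G=O(\gamma)$.

Every function of this form lies in $\cb_2$, so $\|\psi_0\|_A=O(\gamma)$ by Proposition \ref{p:basic}(i). With $x=-x_1$, the value of $\psi_0$ on $T_a$ is $F(x+a)-\ell_x(a)$ for an affine function $\ell_x$. Proposition \ref{p:affine} now gives $\psi_1\in W_B$ with $\|\psi_0-\psi_1\|_G=O(\gamma)$ and $|A\setminus B|=O(\gamma m)<\kappa(A)$. By the definition of $\kappa(A)$, we have $\psi_1=0$.
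\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cheeger}]
The upper bound is Proposition \ref{p:basic}(ii). For the lower bound it suffices to show $\eta(A)=\Omega(\kappa(A)/m)$. Note that $\kappa(A)\le m$. If $m<1/\lambda$, then $\nu(A)<1$, and Parseval's identity forces $A=G$ and $\eta(A)=1$. So assume $m\ge1/\lambda$.

Let $\phi\in\cb_2$ and $\gamma=\|\phi\|_A$, and let $c_1>0$ be a small constant. If $\gamma\ge c_1\kappa(A)/m$ there is nothing to prove, because $\|\phi\|_G\le1$. Otherwise, Proposition \ref{p:torus} gives $\phi=\alpha_1+\alpha_2+\alpha_3$ on $T_B$, with $\|\alpha_i\|=O(\gamma)$ and $|A\setminus B|<\min(\kappa(A),\lambda m)$.

By Claim \ref{cl:der}, $D_1^sD_2^tD_3^u\phi$ agrees on $T_B$ with an element of $\cb_2$ of density $O(\gamma)$. Since $W_B=0$, the two are equal. Thus $\|D_1^sD_2^tD_3^u\phi\|_G=O(\gamma)$ for all $s,t,u$. Apply Claim \ref{cl:peel} to $D_2^tD_3^u\phi$, then to $D_3^u\phi$, and then to $\phi$. The result is $\|\phi\|_G=O(\gamma)$, as required.
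\end{proof}

\section{The Expansion of a Random $Y_{A,2}$}\label{s:rand}

Here $G$ is abelian of $p$-rank $r\le\log_2n$. When $m^2\le n$, independent uniform elements $a_1,\dots,a_m$ are distinct with probability at least $1/2$. In the next two proofs we therefore sample independently, regard subsets of $A$ as sets of indices, and lose a factor of $2$ in the failure probability.

\begin{proposition}\label{p:robust}
There is an absolute constant $C$ such that for $C\log n\le m\le\sqrt n$, a random $m$-set $A$ is robust and has $\nu(A)\le\lambda m$, with probability $1-e^{-\Omega(m)}$. If $r\le8$, every $A$ with $\nu(A)\le |A|/10$ is robust.
\end{proposition}

\begin{proof}
The bound on $\nu(A)$ follows from Hoeffding's inequality. Suppose that it holds, and that a matrix $N$ on $B$, of rank $j\ge1$, violates robustness. Let $U,U'$ be its column and row spaces, and let $\mathcal C\subset\FF_p^B$ be the space of restrictions of affine functions. The image of $N$ in $(\FF_p^B/\mathcal C)^{\otimes2}$ is zero, so Sylvester's rank inequality gives
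\[
\dim(U\cap\mathcal C)+\dim(U'\cap\mathcal C)\ge j .
\]
Put $i=\lceil j/2\rceil$. Then $i$ linearly independent affine functions restrict into the span of $2i$ vectors, each with at most $\theta m$ nonzero entries. In particular $i\le r+1$. By (E3) we have $2i\theta\ge1/5$, so certainly $i\ge10$. This proves the second assertion.

The span of these affine functions contains $i-1$ functions with independent linear parts. For any fixed such functions, the restrictions to $B$ are independent uniform vectors. We may assume $r+1\le\theta m$. There are at most $2^m$ choices for $B$, $p^{\theta mi}$ choices for the functions, and $(2^{0.012m}p^{\theta m})^{2i}$ choices for the sparse vectors. Each choice succeeds with probability at most $p^{(2i-3m/4)(i-1)}$. The product of these four numbers is at most $p^{-im/2}$, and we sum over $i$.
\end{proof}

\begin{proposition}\label{p:kappa}
There are absolute constants $C,c>0$ such that for $C(\log n+r^2)\le m\le\sqrt n$, a random $m$-set has $\kappa(A)\ge cm$ with probability $1-e^{-\Omega(m)}$.
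\end{proposition}

\begin{proof}
Extend scalars to $\FF=\overline{\FF}_p$. If $W_B\ne0$, it contains a common eigenvector of the abelian group $H$. There are at most $n^2$ eigenspaces $\Sigma\subset\cb_2$. Each consists of functions $\chi_1(x_1)\chi_2(x_2)\chi_3(x_3)u(x_1+x_2+x_3)$, with fixed characters $\chi_i:G\to\FF^*$.

By \eqref{e:cube}, $u$ is annihilated by $\mathfrak m_1\mathfrak m_2\mathfrak m_3$, where $\mathfrak m_i$ is the maximal ideal of $\FF G$ generated by the elements $\chi_i(s)[s]-1$. Distinct maximal ideals are coprime, and $\dim\mathfrak m_i/\mathfrak m_i^2=r$. Hence
\[
\dim\Sigma\le\dim\FF G/\mathfrak m_1\mathfrak m_2\mathfrak m_3\le3(1+r+r^2)\le m/28 .
\]

Add the elements of $B$ one at a time. As long as $\Sigma\cap W_B\ne0$, the next element lowers its dimension with probability at least $1/7$, by Proposition \ref{p:basic}(i). By Chernoff's bound, a fixed index set $B$ of size at least $m/2$ has $W_B\ne0$ with probability at most $n^2e^{-m/112}$. For small $c$, at most $e^{m/224}$ index sets omit fewer than $cm$ indices, and a union bound completes the proof.
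\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $m_0=\lceil C_0(\log n+r^2)\rceil$ with $C_0$ large. The inequality $m_0^2\le n$ fails only for bounded $n$, and for those $n$ the theorem is vacuous once $C$ is large. By Theorem \ref{t:cheeger} and Propositions \ref{p:basic}, \ref{p:robust} and \ref{p:kappa}, a random $m_0$-set $A_0$ has $\eta(A_0)\ge c'$ with probability at least $1-n^{-2}$, where $c'>0$ is absolute.

Now let $A$ be a random set of size $m\ge m_0$. By Markov's inequality, with probability at least $1-2n^{-2}\ge1-1/n$, at least half of the $m_0$-subsets $A_0\subset A$ have $\eta(A_0)\ge c'$. Since $\|\phi\|_A$ is the average of the $\|\phi\|_{A_0}$, it follows that $\eta(A)\ge c'/2$. Hence $h_1(Y_{A,2};\FF_p)\ge c'm/14$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cube}]
The first assertion is Remark \ref{r:lower}. For the second we may assume $m\le N+r$, since $h_1$ is monotone in $A$. By Theorem \ref{t:cheeger} and Proposition \ref{p:robust}, it suffices to show that a.a.s. $W_A=0$.

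As $H$ is a $2$-group, a nonzero $W_A$ contains a nonzero invariant function $u(x_1+x_2+x_3)$. By \eqref{e:cube}, $u$ is a polynomial of degree at most $2$, and it vanishes on $A$. We bound the expected number of such polynomials. Those with $|\EE(-1)^u|\le r^{-3}$ contribute at most $2^{N-m}(1+r^{-3})^m=o(1)$. For the others, the associated alternating form has rank at most $6\log_2r$. So there are $2^{O(r\log r)}$ of them, and each nonzero one vanishes on $A$ with probability at most $(3/4)^m$.
\end{proof}

\section{The Homology of a Random $Y_{A,k}$}\label{s:hom}

In this section $G$ and $k$ are arbitrary, $d=d(G)$ and $L=\log_2n$. For a space $W$ of functions on $G^{k+1}$ let
\[
\rk W=\EE_{a\in G}\dim\big(W|_{T_a}\big).
\]
This is the expected drop in dimension when we require the functions to vanish on one random $T_a$. We prove Theorem \ref{t:hom} by bounding it from below.

Let $V$ be a simple $\FF_pG$-module, and put $v=\dim V$ and $e=\dim\operatorname{End}_G V$. The \emph{$V$-socle} of a module $M$ is the sum of its submodules isomorphic to $V$. It has dimension $(v/e)\dim\Hom_G(V,M)$. The $V$-socle of the function space $\FF_p^G$ has dimension $w(V)=v^2/e$. It is dual to a simple quotient algebra of $\FF_pG$, and so it is irreducible under two-sided translations.

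Let $z(V)$ be the number of factors isomorphic to $V^*$ in a chief series of $G$, and put $\mu(V)=3+z(V)e/v$. Summing over all primes and all $V$, we have
\begin{equation}\label{e:budget}
\sum_V(\mu(V)-3)\,w(V)=\sum_Vz(V)\dim V\le L .
\end{equation}

\begin{claim}\label{cl:one}
Let $\Sigma_V$ be the $V$-socle of $\cb_1$ under $H=G$, and let $E$ be a finite dimensional $\FF_p$-space. Every subspace $W\subset\Sigma_V\otimes E$, viewed as a space of $E$-valued functions on $G^2$, satisfies $\dim W\le\mu(V)\rk W$.
\end{claim}

\begin{proof}
The exact sequence $0\to\FF_p\to\FF_p^G\oplus\FF_p^G\to\cb_1\to0$ gives
\[
\dim\Hom_G(V,\cb_1)\le2v+\dim H^1(G,V^*).
\]
Let $K$ be the kernel of the action on $V$. Aschbacher and Guralnick \cite{AG} proved that $|H^1(\Gamma,U)|<|U|$ for every faithful simple $\FF_p\Gamma$-module $U$ of a finite group $\Gamma$. By the inflation--restriction sequence,
\[
\dim H^1(G,V^*)\le\dim H^1(G/K,V^*)+\dim\Hom_G(K,V^*)\le v+z(V)e .
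\]
Therefore $\dim\Sigma_V\le\mu(V)w(V)$.

The function $\Delta(W)=\dim W-\mu(V)\rk W$ is supermodular on subspaces of $\Sigma_V\otimes E$, so it has a unique largest maximizer $U$. By uniqueness, $U$ is invariant under $GL(E)$, under $H$, and under the maps $(x_1,x_2)\mapsto(gx_1,x_2g')$. In particular $U=U_0\otimes E$.

If $U_0\ne0$, its restriction to $T_1\cong G$ is a nonzero subspace of the $V$-socle of $\FF_p^G$, invariant under two-sided translations. So $\rk U_0=w(V)$, and $\dim U_0\le\dim\Sigma_V\le\mu(V)\rk U_0$. In all cases $\Delta(U)\le0$.
\end{proof}

\begin{proposition}\label{p:slope}
Let $\Lambda=(2d+1)^{k-1}$, and let $G_j$ be the $j$-th factor of $H=G^k$. Every subspace $W$ of the $V$-socle of $\cb_k$ under $G_j$ satisfies $\dim W\le\Lambda\,\mu(V)\rk W$.
\end{proposition}

\begin{proof}
For an interval $J\supset\{j,j+1\}$, let $\cb_J$ consist of the sums $\sum_{i\in J}f_i$ with $f_i$ independent of $x_i$. We prove the bound for $W\subset\cb_J$, with $(2d+1)^{|J|-2}$ in place of $\Lambda$, by induction on $|J|$.

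For $J=\{j,j+1\}$, use the coordinates $x_1\cdots x_j$, $x_{j+1}\cdots x_{k+1}$ and $(x_i)_{i\notin J}$. Then $\cb_J=\cb_1\otimes E$, where $E$ is the space of functions of $(x_i)_{i\notin J}$, and Claim \ref{cl:one} applies.

For larger $J$ we may assume by symmetry that $i=\min J<j$. For $s\in G$, let $\tau_s$ change the single coordinate $x_i$ so that $x_1\cdots x_i$ is multiplied by $s$ on the left. It maps $T_a$ to $T_{sa}$, commutes with $G_j$, and involves only $x_1,\dots,x_i$. Hence $\partial_s\phi=\phi\circ\tau_s-\phi$ maps $W$ into the $V$-socle of $\cb_{J\setminus\{i\}}$, and $\rk\partial_sW\le2\rk W$.

Let $s$ run over $d$ generators of $G$. A function killed by all the $\partial_s$ does not depend on $x_i$, so it is determined by its restriction to any $T_a$. Thus $\dim W\le\rk W+\sum_s\dim\partial_sW$, and the induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}]
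Enlarging $A$ replaces $\tilde H_{k-1}(Y_{A,k};\ZZ)$ by a quotient. So it suffices to show that $O_k(\Lambda L)$ independent uniform elements kill this group with probability at least $1/2$, and to repeat the experiment $t$ times.

For a tuple $\mathbf V=(V_1,\dots,V_k)$ of simple $\FF_pG$-modules, let $\Sigma_{\mathbf V}\subset\cb_k$ be the intersection of the $V_j$-socles under the groups $G_j$. Put $\mu_{\mathbf V}=\min_j\mu(V_j)$. A simple $H$-module is semisimple and isotypic under each direct factor $G_j$, so a nonzero $W_A$ meets some $\Sigma_{\mathbf V}$ nontrivially. Since $T_a\cong H$, we have $\rk\Sigma_{\mathbf V}\le\prod_jw(V_j)$.

Let $B$ consist of $\lceil K\Lambda L\rceil$ independent elements, where $K=K(k)$ is large. Apply Proposition \ref{p:slope} to $\Sigma_{\mathbf V}$, and then once for each element of $B$. This gives
\begin{equation}\label{e:decay}
\EE\dim(W_B\cap\Sigma_{\mathbf V})\le\Lambda\,\mu_{\mathbf V}\,e^{-KL/\mu_{\mathbf V}}\prod_jw(V_j).
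\end{equation}

Call $\mathbf V$ \emph{ordinary} if $\mu_{\mathbf V}<4$, and \emph{exceptional} otherwise. For a fixed prime we have $\sum_Vw(V)\le n$. So the sum of \eqref{e:decay} over the ordinary tuples of that prime is at most $4\Lambda n^ke^{-KL/4}\le n^{-K/5}$.

For $M\ge4$, \eqref{e:budget} gives $\sum_{\mu(V)\ge M}w(V)\le4L/M$. Group the exceptional tuples of all primes according to $M\le\mu_{\mathbf V}<2M$, where $M$ is a power of $2$ with $4\le M\le4L$. The sum of \eqref{e:decay} over all of them is at most
\[
\sum_M2\Lambda M\Big(\frac{4L}M\Big)^ke^{-KL/(2M)}=8\Lambda L\sum_M\Big(\frac{4L}M\Big)^{k-1}e^{-\frac K8\cdot\frac{4L}M}\le\Lambda L .
\]

We now sample in three rounds, treating the primes as Hoffman, Kahle and Paquette \cite{HKP} do for Linial--Meshulam complexes.

First take a set $B$ as above. A fixed prime not dividing $n$ has only ordinary tuples, so with probability at least $7/8$ the group $\tilde H_{k-1}(Y_{B,k};\ZZ)$ is finite. By Hadamard's inequality for the minors of the boundary matrix, its order is then at most $(k+1)^{(k+1)n^k/2}$. So it has $O_k(n^k)$ prime divisors.

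Next take an independent set of the same size. With probability at least $7/8$, it kills the spaces $\Sigma_{\mathbf V}$ of all ordinary tuples at all of these primes. With probability at least $7/8$, the surviving parts of the exceptional spaces have total dimension at most $8\Lambda L$.

Finally, while this total is positive, each further element lowers it with probability at least $1/q$, by Proposition \ref{p:basic}(i). So $\lceil64q\Lambda L\rceil$ more elements bring it to zero with probability at least $7/8$.

When all four events occur, the homology is a finite group with no quotient of prime order, and is therefore trivial.
\end{proof}

\section{Concluding Remarks}\label{s:con}

We have found the order of the number of random elements needed for coboundary expansion when $k=2$ and $G$ is abelian, and its worst case order for the vanishing of integral homology in general. The results suggest the following replacement for Conjecture \ref{c:m}.

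\begin{conjecture}
For each $k$ there are $C_k,c_k>0$ such that, for every finite group $G$ and prime $p$, a random set of size $m\ge C_k\,d(G)^{k-1}\log n$ a.a.s. satisfies $h_{k-1}(Y_{A,k};\FF_p)\ge c_km$.
\end{conjecture}

We have not proved this for $k\ge3$ or for nonabelian groups. The correction arguments of Section \ref{s:cor} rely on short cycles that come from commutativity, and we know of no substitute for them in a group such as $PSL_2(\FF_q)$.

Meshulam's second conjecture \cite[Conjecture 8.2]{M}, on the Lubotzky--Phillips--Sarnak generators, is also not settled here. The following example shows that a Ramanujan bound on $\nu(A)$ does not by itself imply expansion, so that $\kappa(A)$ cannot be replaced by $|A|$ in Theorem \ref{t:cheeger}. Let $\FF$ be a large finite field of characteristic $2$, let $G=\FF^*\times\FF^*$, and let $A=\{(t,1+t):t\ne0,1\}$. The evaluation of Jacobi sums gives $\nu(A)=\sqrt{|A|+2}$. Let $\xi,\xi':G\to\FF^*$ be the two projections. The function
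\[
\xi'(x_1)^{-1}\xi(x_2)^{-1}\big(1+\xi(x_1x_2x_3)+\xi'(x_1x_2x_3)\big)
\]
is a nonzero element of $W_A\otimes\FF$, and so $H^1(Y_{A,2};\FF_2)\ne0$.

\end{document}
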